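# Compatibility and deformation quantization for decorated higher Teichmüller spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected simple group of type $A$, $D$ or $E$. We construct a mapping class group equivariant deformation quantization of the decorated higher Teichmüller space of a closed surface with several punctures. It has a canonical basis with positive structure constants, and its classical limit contains the cluster algebra. This carries out the Roger–Yang program, completed for $\mathrm{SL}_2$ by Moon and Wong, in every simply-laced type. We also show that the cluster algebra itself admits no such quantization.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g$ with $n$ punctures. Two algebras of functions live on its decorated Teichmüller space: the cluster algebra of Fomin, Shapiro and Thurston [FST08], and the curve algebra of Roger and Yang [RY14]. Moon and Wong [MW22] embedded the first in the second. From this they deduced that the Roger–Yang skein algebra is a deformation quantization of the decorated Teichmüller space.

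Fock and Goncharov defined a decorated higher Teichmüller space $\mathcal T^d_G(\Sigma)$ for every split simply connected group $G$. It too has a cluster algebra $\mathcal A_G(\Sigma)$ and an upper cluster algebra $\mathcal U_G(\Sigma)$ [FG06, GS19]. The quantum cluster algebras of [BZ05] cannot quantize this space, because the punctures make the exchange matrix singular. For $\mathrm{SL}_2$, the skein relations at the punctures get around the difficulty. We construct a quantization for all simply-laced groups, with the Weyl group taking the place of those relations.

Throughout, $G$ is simple, simply connected and simply laced. We assume $n\ge 2$, and $n\ge4$ if $g=0$. Cluster algebras are taken over $\mathbb Q$. Quantum algebras are taken over $\Bbbk=\mathbb Z[q^{\mathbb Q}]$, the ring of integer combinations of rational powers of $q$.

### 1.1. Compatibility with the cluster algebra

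Functions on $\mathcal T^d_G(\Sigma)$ are graded by one weight of $G$ at each puncture. Each puncture $p$ and simple root $\alpha_i$ determine a positive function $v_{p,i}$, the *potential* of Goncharov and Shen [GS15]. For $\mathrm{SL}_2$ it is the horocycle length, which is the vertex class of [RY14].

Let $\mathcal C_G(\Sigma)$ be the $\mathbb Q$-span of the products $\theta v^\beta$. Here $v^\beta$ is a Laurent monomial in the potentials, and $\theta$ is a theta function [GHKK18] whose weight at each puncture is zero or a minuscule fundamental weight. This condition replaces the requirement that at most one arc end at each puncture.

**Compatibility Theorem.** *The space $\mathcal C_G(\Sigma)$ is the algebra generated by all theta functions and the $v_{p,i}^{\pm1}$. In particular $\mathcal A_G(\Sigma)\subset\mathcal C_G(\Sigma)$, and the two algebras have the same field of fractions.*

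For $\mathrm{SL}_2$ the theta functions are the tagged bracelets [MQ23]. In that case $\mathcal C_G(\Sigma)$ is the curve algebra, and the inclusion is the Compatibility Lemma of [MW22].

### 1.2. Deformation quantization

The space $\mathcal T^d_G(\Sigma)$ has a unique Poisson structure that lifts the Fock–Goncharov bracket and has the potentials as Casimir functions (Section 2.3).

**Theorem A.** *There is a $\Bbbk$-algebra $\mathcal S^q_G(\Sigma)$ with an action of the mapping class group that has the following properties.*

1. *It is free over $\Bbbk$ and has no zero divisors.*
2. *Its specialization at $q=1$, tensored with $\mathbb Q$, is equivariantly isomorphic to $\mathcal C_G(\Sigma)$.*
3. *For the bracket induced by the commutator, $\mathcal C_G(\Sigma)\subset C^\infty(\mathcal T^d_G(\Sigma))$ is an inclusion of Poisson algebras.*

*Thus $\mathcal S^q_G(\Sigma)$ is a deformation quantization of $\mathcal T^d_G(\Sigma)$ in the sense of Roger and Yang.*

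The construction is short to describe. Add frozen variables until a quantum cluster algebra exists. They cannot then be set to scalars, since a function of weight $\lambda$ shifts their values by $q^\lambda$. However, at the point $\rho/h$, where $h$ is the Coxeter number, the shift by a minuscule weight can be undone by an element of the Weyl group. We specialize at this point and twist the product by these elements.

For $\mathrm{SL}_2$, Theorem A is the main result of [MW22]; see also [BKL23, Li25]. Work in progress of Shen, Sun and Weng on higher-rank skein algebras of punctured surfaces is reported in [MQ23, Li25]. We know of no other construction. The special role of $\rho/h$ is suggested by the quantization of covers of nilpotent orbits [LMM21].

### 1.3. Positivity

**Theorem B.** *The algebra $\mathcal S^q_G(\Sigma)$ has a canonical $\Bbbk$-basis lifting the functions $\theta v^\beta$. The mapping class group permutes this basis, and its structure constants lie in $\mathbb Z_{\ge0}[q^{\mathbb Q}]$.*

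This is the analogue, in all simply-laced types, of the positivity conjectured by Karuo for the Roger–Yang algebra [Kar23]. The positivity comes from the theorem of Davison and Mandel [DM21].

### 1.4. Can the cluster algebra itself be quantized?

Theorem A quantizes an algebra larger than the cluster algebra. Some enlargement is necessary.

**Theorem C.** *No graded algebra between $\mathcal A_G(\Sigma)$ and $\mathcal U_G(\Sigma)$ has a Poisson bracket that respects the weight grading and lifts the Fock–Goncharov bracket.*

### 1.5. Structure of the paper

Sections 2 and 3 state the results we quote on $\mathcal T^d_G(\Sigma)$ and on theta functions. Section 4 proves the Compatibility Theorem by reduction modulo large primes. Section 5 constructs $\mathcal S^q_G(\Sigma)$ and proves Theorems A and B. Section 6 proves Theorem C.

We do not give a skein presentation of $\mathcal S^q_G(\Sigma)$. In particular, for $\mathrm{SL}_2$ we do not prove that it is isomorphic to the Roger–Yang algebra at generic $q$; see Remark 5.7.

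## 2. The decorated higher Teichmüller space

### 2.1. Weights

Let $\mathbf P$, $\mathbf Q$ and $\mathbf W$ be the products, over the punctures, of the weight lattice, the root lattice and the Weyl group of $G$. Put $\mathfrak h=\mathbf P\otimes\mathbb Q$. It has simple roots $\alpha_{p,i}$ and an invariant inner product with $(\alpha_{p,i},\alpha_{p,i})=2$. We write $\lambda_p$ for the component of $\lambda\in\mathfrak h$ at $p$.

Call $\omega\in\mathbf P$ *reduced* if every $\omega_p$ is zero or a minuscule fundamental weight. Each coset $\lambda+\mathbf Q$ contains exactly one reduced weight $\omega(\lambda)$. It is the least dominant weight of the coset, so it lies in the convex hull of the orbit $\mathbf W\lambda$.

Let $\rho$ be the sum of the fundamental weights of $G$, and set
$$\mu=(\rho/h,\dots,\rho/h),\qquad \Omega=\{w\in\mathbf W:\mu-w\mu\in\mathbf P\},\qquad \omega_w=\mu-w\mu .$$

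**Lemma 2.1.** *The map $w\mapsto\omega_w$ is a bijection from $\Omega$ to the set of reduced weights. It induces a group isomorphism $\Omega\cong\mathbf P/\mathbf Q$. For every reduced $\omega$ and every puncture $p$,*
$$(\omega_p,\ \mu_p-\omega_p/2)=0. \tag{2.1}$$

*Proof.* We may work at one puncture. The point $\rho/h$ is the unique point at which all affine simple roots take the same value, namely $1/h$. It lies in the interior of the fundamental alcove. So its stabilizer in the extended affine Weyl group equals the stabilizer of the alcove.

By [Bou, VI, §2.3], the stabilizer of the alcove is isomorphic to the quotient of the weight lattice by the root lattice. It consists of maps $\xi\mapsto w\xi+\omega$, one for each reduced $\omega$. Such a map fixes $\rho/h$ exactly when $\omega=\omega_w$. Finally, (2.1) expresses $|\mu_p-\omega_p|=|\mu_p|$. ∎

### 2.2. The cluster structure

Let $\mathcal F$ be the field of rational functions on the moduli space of decorated twisted $G$-local systems on $\Sigma$. Rescaling the decorations gives a torus action, and we write $\operatorname{wt}f\in\mathbf P$ for the weight of a homogeneous function $f$. A *cluster automorphism* is an automorphism of $\mathcal F$ that takes the initial cluster to a cluster with the same exchange matrix.

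**Theorem 2.2** ([FG06, GS15, GS18, GS19]). *The field $\mathcal F$ has a seed $((x_j)_{j\in I},B)$, without frozen variables, with the following properties.*

1. *The matrix $B=(b_{ij})$ is skew-symmetric, has no zero column, and admits a reddening sequence.*
2. *Cluster variables are homogeneous. Put $M=\mathbb Z^I$ and $\operatorname{wt}m=\operatorname{wt}x^m$. Then $\operatorname{wt}\colon M_{\mathbb Q}\to\mathfrak h$ is surjective, and its kernel is spanned by the columns $b_j$ of $B$.*
3. *The potential $v_{p,i}$ is subtraction-free and has weight $-\alpha_{p,i}$. The group $\mathbf W$ acts by cluster automorphisms, and its simple reflections act on homogeneous functions by*
$$s_{p,i}(f)=v_{p,i}^{(\operatorname{wt}f,\,\alpha_{p,i})}f .$$
4. *The mapping class group acts by cluster automorphisms. It acts on the weights and the potentials by permuting the punctures, and so it normalizes $\mathbf W$.*

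Part 2 expresses the fact that the functions $\hat y_j=x^{b_j}$ describe the map that forgets the rescaling of the decorations. The reddening sequence is the Donaldson–Thomas transformation of [GS18, GS19]. We use nothing else about local systems.

For $\beta=\sum\beta_{p,i}\alpha_{p,i}\in\mathbf Q$, put $v^\beta=\prod v_{p,i}^{\beta_{p,i}}$. It has weight $-\beta$. Induction on the length of $w\in\mathbf W$ gives
$$w(f)=v^{\lambda-w\lambda}f\qquad\text{if }\operatorname{wt}f=\lambda. \tag{2.2}$$
In particular $w(f)$ has weight $w\lambda$.

### 2.3. The Poisson structure

The space $\mathcal T^d_G(\Sigma)\cong\mathbb R_{>0}^I$ is the locus where all $x_j$ are positive. The Fock–Goncharov bracket is
$$\{\hat y_i,\hat y_j\}=b_{ij}\hat y_i\hat y_j , \tag{2.3}$$
and it has the same form in every seed. The image of $\mathcal T^d_G(\Sigma)$ under $\hat y$ is a symplectic leaf of this bracket.

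The positive real torus acts simply transitively on the fibers of $\hat y$, and the weights of the potentials form a basis of $\mathfrak h$. Hence $(\hat y,v)$ identifies $\mathcal T^d_G(\Sigma)$ with the product of that leaf and a positive orthant. So there is a unique Poisson structure that satisfies (2.3) and has the $v_{p,i}$ as Casimir functions.

## 3. Theta functions

### 3.1. Classical theta functions

Write $\operatorname{Newt}f$ for the Newton polytope of a Laurent polynomial in the $x_j$. Let $\theta_m$, for $m\in M$, be the theta function with principal coefficients, with those coefficients set to $1$. Since $B$ has a reddening sequence, the following holds.

**Theorem 3.1** ([GHKK18] for 1 and 2; [CMMM25] for 3).

1. *Each $\theta_m$ is a Laurent polynomial of weight $\operatorname{wt}m$ with nonnegative integer coefficients, and it contains the monomial $x^m$. If $m\ge0$, then $\theta_m=x^m$.*
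2. *The set of all $\theta_m$ does not depend on the initial seed and contains the cluster monomials. Its $\mathbb Z$-span $\mathcal R$ is a ring.*
3. *The $\theta_m$ are linearly independent. If $\theta_m$ occurs in the expansion of $f\in\mathcal R$, then $\operatorname{Newt}\theta_m\subset\operatorname{Newt}f$. Moreover $\operatorname{Newt}\theta_{km}=k\operatorname{Newt}\theta_m$ for $k\ge1$.*

By part 2, cluster automorphisms permute the $\theta_m$. We write $\mathcal R_\lambda$ for the part of $\mathcal R$ of weight $\lambda$. Then
$$\mathcal C_G(\Sigma)=\bigoplus_{\lambda\in\mathbf P}v^{\omega(\lambda)-\lambda}\,\mathcal R_{\omega(\lambda)}\otimes\mathbb Q , \tag{3.1}$$
where the summand indexed by $\lambda$ has weight $\lambda$.

### 3.2. A quantum seed

Put $V=M_{\mathbb Q}\oplus\mathfrak h$ and $\widetilde M=M\oplus\mathfrak h$. For $a=(m,\kappa)\in V$, write $a_j=m_j$ and $\operatorname{wt}a=\operatorname{wt}m$. We regard $\mathfrak h$ as a subspace of $V$.

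Since the $\operatorname{wt}x_j$ span $\mathfrak h$, we can choose $\pi_j\in\mathfrak h$ such that $\sum_j(\kappa,\operatorname{wt}x_j)\pi_j=\kappa$ for all $\kappa\in\mathfrak h$. Put $\tilde b_j=(b_j,\pi_j)$. Since $B$ is skew-symmetric and $\operatorname{wt}b_i=0$, we have
$$\sum_j(\kappa,\operatorname{wt}x_j)\,\tilde b_j=(0,\kappa).$$
So the $\tilde b_j$ span $V_0=\ker(\operatorname{wt}\colon V\to\mathfrak h)$. They form a basis of it, because $\dim V_0=|I|$.

Choose an alternating form $\Lambda$ on $V$ such that
$$\Lambda(\tilde b_j,a)=a_j\qquad(j\in I,\ a\in V). \tag{3.2}$$
This is possible because the prescribed values $\Lambda(\tilde b_i,\tilde b_j)=b_{ij}$ are skew-symmetric. It follows that $\Lambda(\kappa,a)=(\kappa,\operatorname{wt}a)$ for $\kappa\in\mathfrak h$. The form is nondegenerate: a vector in its kernel lies in $\mathfrak h$ by (3.2), and then vanishes by the last formula.

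Consider the quantum torus over $\Bbbk$ with basis $X^a$, for $a\in\widetilde M$, and product $X^aX^{a'}=q^{\Lambda(a,a')/2}X^{a+a'}$. Write $z^\kappa=X^{(0,\kappa)}$ for the frozen monomials. Then
$$z^\kappa f=q^{(\kappa,\lambda)}fz^\kappa\qquad\text{if }\operatorname{wt}f=\lambda. \tag{3.3}$$

In a basis of $\mathfrak h$ in which the $\pi_j$ are integral, these data are a quantum seed in the sense of [BZ05], with roots of $q$ and of the frozen variables adjoined. Mutation preserves (3.2) and the nondegeneracy of $\Lambda$.

**Theorem 3.2** (Davison–Mandel [DM21]). *For $a=(m,\kappa)\in\widetilde M$ there is a Laurent polynomial*
$$\vartheta_a=\sum_{\nu\in\mathbb Z_{\ge0}^I}c_{m,\nu}\,X^{a+\sum_j\nu_j\tilde b_j},\qquad c_{m,0}=1,$$
*whose coefficients depend only on $B$, $m$ and $\nu$, with the following properties.*

1. *The $\vartheta_a$ form a basis of a $\Bbbk$-algebra $\mathcal R^q$, and the structure constants lie in $\mathbb Z_{\ge0}[q^{\mathbb Q}]$.*
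2. *The set of all $\vartheta_a$ is unchanged by mutation of the quantum seed.*
3. *If $m\ge0$, then $\vartheta_a=X^a$. Setting $q$ and all $z^\kappa$ to $1$ sends $\vartheta_a$ to $\theta_m$.*

We write $f\mapsto\bar f$ for the specialization $\mathcal R^q\to\mathcal R$ in part 3. The formula for $\vartheta_a$ gives
$$\vartheta_{a+\kappa}=q^{-(\kappa,\operatorname{wt}a)/2}\,z^\kappa\,\vartheta_a . \tag{3.4}$$

## 4. The inclusion $\mathcal A_G(\Sigma)\subset\mathcal C_G(\Sigma)$

For $\mathrm{SL}_2$, the puncture-skein relation lowers the number of arcs that meet at a puncture. In general we obtain this reduction by extracting roots in $\mathcal R$. The method is Frobenius splitting, which was applied to cluster algebras in [BMRS15].

Fix a prime $\ell$. On Laurent polynomials over $\mathbb F_\ell$, let $C$ be the linear operator that sends $x^m$ to $x^{m/\ell}$ if $\ell$ divides $m$, and to $0$ otherwise. It satisfies $C(f_1f_2^\ell)=C(f_1)f_2$.

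**Lemma 4.1.** *Modulo $\ell$, we have $C(\theta_m)=\theta_{m/\ell}$ if $\ell$ divides $m$, and $C(\theta_m)=0$ otherwise.*

*Proof.* We first work with principal coefficients $y_j$. In this proof only, $X^a=x^my^{m'}$ for $a=(m,m')\in M\oplus M$, and $\hat y_j=x^{b_j}y_j$. We use the series $\vartheta_{a,Q}\in X^a\,\mathbb Z[[\hat y]]$ of [GHKK18], which have leading term $X^a$. Here $Q$ is a generic point of $M_{\mathbb R}$, and the series depends only on its ray. For $Q$ in the positive orthant it is the theta function $\vartheta_a$. We need two facts from Theorems 1.13 and 3.5 and the proof of Proposition 6.4 in that paper.

(a) Passing from one point $Q$ to another transforms all the $\vartheta_{a,Q}$ by the same convergent composition of automorphisms
$$X^a\mapsto X^aF^{\pm\nu\cdot m},\qquad \nu\in\mathbb Z_{\ge0}^I,\quad F\in1+\hat y^\nu\,\mathbb Z[[\hat y^\nu]].$$

(b) Given $a$ and $a'$, the coefficient of $X^{a'}$ in $\vartheta_{a,Q}$ is $\delta_{a,a'}$ whenever $Q$ is close enough to the first component of $a'$.

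The operator $C$, now taken with respect to both $x$ and $y$, extends continuously to these series. It commutes with the automorphisms in (a). To see this, put $k=\nu\cdot m$. Since $B$ is skew-symmetric, the first component of every exponent of $X^aF^{\pm k}$ has product $k$ with $\nu$. If $\ell\nmid k$, then $C$ therefore kills both $X^a$ and $X^aF^{\pm k}$. If $\ell\mid k$, then $C(X^aF^{\pm k})=C(X^a)F^{\pm k/\ell}$, which is the image of $C(X^a)$.

By triangularity, there is a convergent expansion $C(\vartheta_a)=\sum c_{a'}\vartheta_{a'}$ over $\mathbb F_\ell$. By (a), $C(\vartheta_{a,Q})=\sum c_{a'}\vartheta_{a',Q}$ for every generic $Q$.

Fix $a'$. Only finitely many terms on the right can contain $X^{a'}$. Take $Q$ close to the first component of $a'$, and compare coefficients of $X^{a'}$. By (b), the right side gives $c_{a'}$. The left side gives the coefficient of $X^{\ell a'}$ in $\vartheta_{a,Q}$, which is $\delta_{a,\ell a'}$. So $C(\vartheta_a)$ is $\vartheta_{a/\ell}$ if $\ell$ divides $a$, and zero otherwise.

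Finally, $y^{m'}\vartheta_{(m,0)}=\vartheta_{(m,m')}$, and so
$$C(\theta_m)=\sum_{m'\in\{0,\dots,\ell-1\}^I}C\big(\vartheta_{(m,m')}\big)\Big|_{y=1}.$$
Only $m'=0$ can contribute, and the lemma follows. ∎

**Proposition 4.2.** *If $f\in\mathcal F$ and $f^k\in\mathcal R$ for some $k\ge1$, then $f\in\mathcal R\otimes\mathbb Q$.*

*Proof.* We may assume $f\neq0$. The ring $\mathbb Z[x_j^{\pm1}]$ is integrally closed, so it contains $f$. Choose $m_0\ge0$ such that $x^{m_0}f^i$ is a polynomial for $0\le i<k$. Polynomials lie in $\mathcal R$, and so does $f^k$. Hence $x^{m_0}f^i\in\mathcal R$ for all $i\ge0$.

Put $u=x^{m_0}\theta_{-m_0}$. Then $uf^i\in\mathcal R$ for all $i$. By Theorem 3.1(1), the constant term $c$ of $u$ is positive.

Let $\ell$ be a large prime, and write $uf^\ell=\sum c_m\theta_m$ with $c_m\in\mathbb Z$. For large $\ell$ we have $C(u)=c$. So Lemma 4.1 gives
$$c\,f\equiv\sum_mc_{\ell m}\theta_m\pmod\ell. \tag{4.1}$$
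If $c_{\ell m}\neq0$, then Theorem 3.1(3) gives
$$\operatorname{Newt}\theta_m\subset\operatorname{Newt}f+\ell^{-1}\operatorname{Newt}u .$$
For large $\ell$, every lattice point of the right side lies in $\operatorname{Newt}f$. So the right side of (4.1) belongs to the space $E$ spanned over $\mathbb Q$ by the theta functions supported in $\operatorname{Newt}f$. This space does not depend on $\ell$.

Suppose $f\notin E$. Then some integral linear functional on the Laurent polynomials supported in $\operatorname{Newt}f$ vanishes on $E$ but not on $f$. By (4.1), its value on $cf$ is divisible by every large prime. This is a contradiction. ∎

*Proof of the Compatibility Theorem.* Let $f\in\mathcal R_\lambda$ and $\omega=\omega(\lambda)$. Since $\omega$ is a rational point of the convex hull of $\mathbf W\lambda$, we can write $k\omega=w_1\lambda+\dots+w_k\lambda$ with $w_i\in\mathbf W$. By (2.2),
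$$\big(v^{\lambda-\omega}f\big)^k=w_1(f)\cdots w_k(f)\in\mathcal R .$$
By Proposition 4.2, $v^{\lambda-\omega}f\in\mathcal R_\omega\otimes\mathbb Q$. So $f\in\mathcal C_G(\Sigma)$ by (3.1).

Thus $\mathcal C_G(\Sigma)$ contains $\mathcal R$, and it is stable under multiplication by the $v_{p,i}^{\pm1}$. It therefore equals $(\mathcal R\otimes\mathbb Q)[v_{p,i}^{\pm1}]$. Since $\mathcal R$ contains the cluster variables, the last assertion follows. ∎

## 5. The algebra $\mathcal S^q_G(\Sigma)$ and its properties

### 5.1. Lifting the symmetries

Let $\widetilde\Gamma$ be the group of $\Bbbk$-algebra automorphisms of $\mathcal R^q$ that permute the $\vartheta_a$ and permute the $z^\kappa$. Each such automorphism specializes to an automorphism of $\mathcal R$, of which we call it a *lift*. These lifts are quantum versions of Fraser's quasi-homomorphisms [Fra16]. Let $\mathfrak s$ be the $\mathbb Q$-vector space of self-adjoint linear maps $\mathfrak h\to\mathfrak h$.

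**Lemma 5.1.**

1. *Every cluster automorphism has a lift.*
2. *The lifts of the identity are the maps $\vartheta_a\mapsto\vartheta_{a+\phi(\operatorname{wt}a)}$ with $\phi\in\mathfrak s$.*
3. *Let $\gamma$ be an element of $\mathbf W$ or a mapping class. Every lift of $\gamma$ sends $z^\kappa$ to $z^{\gamma\kappa}$, and conjugates $\phi\in\mathfrak s$ to $\gamma\phi\gamma^{-1}$.*

*Proof.* (1) Suppose $\gamma$ takes the initial cluster to a cluster $(x'_j)$ with exchange matrix $B$. Apply the corresponding mutations and relabelling to the quantum seed. We obtain data $X'$, $\tilde b_j'$ and $\Lambda'$ that satisfy (3.2).

We have $\Lambda'(\tilde b_i',\tilde b_j')=b_{ij}=\Lambda(\tilde b_i,\tilde b_j)$, and the $\tilde b'_j$ are independent. By Witt's extension theorem, there is an isometry $\psi\colon(V,\Lambda)\to(V,\Lambda')$ with $\psi(\tilde b_j)=\tilde b'_j$. By (3.2), $(\psi a)_j=a_j$ for all $j$. In particular $\psi$ preserves $\widetilde M$ and $\mathfrak h$.

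The isomorphism of quantum tori $X^a\mapsto X'^{\psi a}$ sends $\vartheta_a$ to the theta function of index $\psi a$ for the new seed. By Theorem 3.2(2), it restricts to an element of $\widetilde\Gamma$. It specializes to $x_j\mapsto x_j'$.

(2) The $\theta_m$ are distinct, so a lift of the identity sends each $\vartheta_{(m,\kappa)}$ to some $\vartheta_{(m,\kappa')}$. For $m\ge0$ these are monomials. So the lift is induced by a linear map $\psi$ of $V$ that preserves $\Lambda$ and the coordinates $a_j$. By (3.2) and nondegeneracy, $\psi$ fixes every $\tilde b_j$. Hence $\psi a=a+\phi(\operatorname{wt}a)$ for a linear map $\phi\colon\mathfrak h\to\mathfrak h$.

A map of this form preserves $\Lambda$ exactly when $\phi$ is self-adjoint. In that case it sends $\vartheta_a$ to $\vartheta_{\psi a}$.

(3) A lift of $\gamma$ sends elements of weight $\lambda$ to elements of weight $\gamma\lambda$, and $\gamma$ acts orthogonally on $\mathfrak h$. So the first claim follows from (3.3), and the second from (3.4). ∎

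Call $\phi\in\mathfrak s$ *scalar* if it acts by a scalar on the component of each puncture. By Schur's lemma, these are exactly the $\mathbf W$-invariant elements of $\mathfrak s$.

**Lemma 5.2.** *There are lifts $\tilde w$ of the elements $w\in\mathbf W$ such that $w\mapsto\tilde w$ is a homomorphism. Fix such a choice. Then every mapping class $\gamma$ has a lift $\tilde\gamma$ with $\tilde\gamma\tilde w\tilde\gamma^{-1}=\widetilde{\gamma w\gamma^{-1}}$ for all $w$. It is unique up to a scalar element of $\mathfrak s$.*

*Proof.* The lifts of elements of $\mathbf W$ form an extension of the finite group $\mathbf W$ by the $\mathbb Q$-vector space $\mathfrak s$. Since $H^2(\mathbf W,\mathfrak s)=0$, the extension splits. Since $H^1(\mathbf W,\mathfrak s)=0$, any two splittings are conjugate under $\mathfrak s$.

Any lift of $\gamma$ transports our splitting to another splitting. We correct the lift by an element of $\mathfrak s$ that conjugates the second back to the first. Two corrected lifts differ by a $\mathbf W$-invariant element of $\mathfrak s$. ∎

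### 5.2. The construction

For $w\in\Omega$, let $\mathcal H_w$ be the quotient of the weight space $\mathcal R^q_{\omega_w}$ by the relations
$$z^\kappa f=q^{(\kappa,\mu)}f\qquad(\kappa\in\mathfrak h). \tag{5.1}$$
Write $[f]_w$ for the class of $f$. Since $\mu-\omega_w=w\mu$, formula (3.3) shows that these relations are equivalent to
$$fz^\kappa=q^{(\kappa,w\mu)}f. \tag{5.2}$$
By (3.4),
$$[\vartheta_{a+\kappa}]_w=q^{(\kappa,\ \mu-\omega_w/2)}[\vartheta_a]_w. \tag{5.3}$$
Hence $\mathcal H_w$ is free over $\Bbbk$, with basis the $[\vartheta_{(m,0)}]_w$ for which $\operatorname{wt}m=\omega_w$.

**Proposition 5.3.** *The formula*
$$[f]_w*[f']_{w'}=[f\,\tilde w(f')]_{ww'}$$
*makes $\mathcal H=\bigoplus_{w\in\Omega}\mathcal H_w$ an associative algebra with unit $[1]_1$.*

*Proof.* The element $f\tilde w(f')$ has weight
$$\omega_w+w\omega_{w'}=\mu-ww'\mu=\omega_{ww'}.$$
The formula clearly respects (5.1) in the first factor. For the second factor, Lemma 5.1(3) and (5.2) give
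$$[f\,\tilde w(z^\kappa f')]=[fz^{w\kappa}\,\tilde w(f')]=q^{(w\kappa,w\mu)}[f\,\tilde w(f')],$$
and $(w\kappa,w\mu)=(\kappa,\mu)$. Associativity holds because $w\mapsto\tilde w$ is a homomorphism. ∎

For $\lambda\in\mathbf P$, let $w(\lambda)\in\Omega$ be the element with $\omega_{w(\lambda)}=\omega(\lambda)$. By Lemma 2.1, $\lambda\mapsto w(\lambda)$ is a homomorphism. Let $t^\lambda$ denote the standard basis of the group ring $\Bbbk[\mathbf P]$.

**Definition 5.4.** We set
$$\mathcal S^q_G(\Sigma)=\bigoplus_{\lambda\in\mathbf P}\mathcal H_{w(\lambda)}\,t^\lambda\ \subset\ \mathcal H\otimes_\Bbbk\Bbbk[\mathbf P].$$
For $\beta\in\mathbf Q$, the central element $[1]_1\,t^{-\beta}$ is also denoted $v^\beta$.

### 5.3. The canonical basis

Formula (5.3) attaches to each $\theta_m$ of reduced weight an element of $\mathcal H$, up to a power of $q$. The Weyl group fixes this power.

**Lemma 5.5.** *Let $\operatorname{wt}m=\omega=\omega_w$, and let $\mathbf W_\omega$ be the stabilizer of $\omega$. Then some $\vartheta_{(m,\kappa)}$ is fixed by $\tilde u$ for all $u\in\mathbf W_\omega$. The class $[\vartheta_{(m,\kappa)}]_w$ is the same for all such $\kappa$.*

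*Proof.* By (2.2), every $u\in\mathbf W_\omega$ fixes $\theta_m$. So $\tilde u$ permutes the $\vartheta_{(m,\kappa)}$ with this $m$. By (3.4) and Lemma 5.1(3), it acts on $\kappa$ by an affine map with linear part $u$.

A finite group of affine maps of a $\mathbb Q$-vector space has a fixed point. Two fixed points differ by a $\mathbf W_\omega$-invariant vector. Each $\omega_p$ is zero or a fundamental weight, so such a vector has the form $(c_p\omega_p)_p$ with $c_p\in\mathbb Q$. By (2.1), the exponent in (5.3) vanishes for this vector. ∎

For $\kappa$ as in the lemma, put
$$\Theta_m=[\vartheta_{(m,\kappa)}]_w\,t^{\omega}.$$
The elements $\Theta_mv^\beta$, with $\operatorname{wt}m$ reduced and $\beta\in\mathbf Q$, form a $\Bbbk$-basis of $\mathcal S^q_G(\Sigma)$.

**Proposition 5.6.** *The mapping class group acts on $\mathcal S^q_G(\Sigma)$ and permutes this basis. The algebra and its basis do not depend on the choices made.*

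*Proof.* A mapping class $\gamma$ fixes $\mu$ and normalizes $\Omega$. With $\tilde\gamma$ as in Lemma 5.2, the map
$$[f]_w\,t^\lambda\mapsto[\tilde\gamma f]_{\gamma w\gamma^{-1}}\,t^{\gamma\lambda}$$
is therefore an algebra automorphism. It permutes the basis, because the normalization in Lemma 5.5 is preserved.

A scalar $\phi\in\mathfrak s$ multiplies $[\vartheta_a]_w$ by $q^{(\phi\omega_w,\ \mu-\omega_w/2)}$. This factor is $1$ by (2.1). So the automorphism does not depend on the choice of $\tilde\gamma$, and we obtain a group action.

Now make a second choice of the $\pi_j$, the form $\Lambda$ and the splitting. The proof of Lemma 5.1(1), applied to the identity, gives an isomorphism between the two algebras $\mathcal R^q$ that matches their theta functions and specializes to the identity. As in Lemma 5.2, we may correct it so that it intertwines the splittings. It then induces an isomorphism between the two algebras $\mathcal S^q_G(\Sigma)$ that matches the elements $\Theta_mv^\beta$. A change of initial seed only relabels the theta functions, by Theorem 3.2(2). ∎

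### 5.4. Proofs of Theorems A and B

*Proof of Theorem A.* We have constructed a basis and the action of the mapping class group.

**Step 1: the classical limit.** Define $\Phi\colon\mathcal S^q_G(\Sigma)\to\mathcal F$ by
$$\Phi([f]_w\,t^\lambda)=v^{\omega_w-\lambda}\,\bar f .$$
This is well defined, since (5.1) becomes trivial when $q$ and $z^\kappa$ are set to $1$.

Write $\omega=\omega_w$ and $\omega'=\omega_{w'}$. By (2.2), $\tilde w(f')$ specializes to $v^{\omega'-w\omega'}\bar f'$. Hence
$$\Phi\big([f]_wt^\lambda*[f']_{w'}t^{\lambda'}\big)=v^{\omega+w\omega'-\lambda-\lambda'}\,\bar f\;v^{\omega'-w\omega'}\bar f'=v^{\omega-\lambda}\bar f\cdot v^{\omega'-\lambda'}\bar f' .$$
So $\Phi$ is a ring homomorphism. It is equivariant by Theorem 2.2(4).

The map $\Phi$ sends $\Theta_mv^\beta$ to $\theta_mv^\beta$. By (3.1) and Theorem 3.1(3), these functions form a basis of $\mathcal C_G(\Sigma)$. This proves part 2.

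**Step 2: zero divisors.** Embed $\Bbbk$ in $\mathbb Q[[\hbar]]$ by $q=e^\hbar$. Since $\mathcal S^q_G(\Sigma)$ is free, it embeds in its extension of scalars. That extension is free over $\mathbb Q[[\hbar]]$, and its reduction modulo $\hbar$ is the domain $\mathcal C_G(\Sigma)$. Comparing lowest-order terms in $\hbar$ proves part 1.

**Step 3: the bracket.** The commutator divided by $\hbar$ induces a Poisson bracket on $\mathcal C_G(\Sigma)$. The potentials are Casimir functions for it, since they are central.

The weight zero part of $\mathcal S^q_G(\Sigma)$ is $\mathcal H_1$, with the untwisted product. It maps to the quotient of the weight zero part of the quantum torus by the central relations $z^\kappa=q^{(\kappa,\mu)}$. So on $\mathcal R_0$ the bracket is the restriction of
$$\{x^m,x^{m'}\}=\Lambda\big((m,0),(m',0)\big)\,x^{m+m'}\qquad(\operatorname{wt}m=\operatorname{wt}m'=0).$$
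Since $\mathfrak h$ is $\Lambda$-orthogonal to $V_0$, and $\Lambda(\tilde b_i,\tilde b_j)=b_{ij}$, this is the bracket (2.3).

Choose $d\ge1$ with $d\mathbf P\subset\mathbf Q$, and put $f_j=x_j^{d}\,v^{d\operatorname{wt}x_j}$. These functions have weight zero, and they lie in $\mathcal C_G(\Sigma)$ by the Compatibility Theorem. So they lie in $\mathcal R_0\otimes\mathbb Q$.

Our bracket thus agrees with that of Section 2.3 on the $f_j$ and the $v_{p,i}$. The differentials of these functions span the cotangent space of $\mathcal T^d_G(\Sigma)$ at every point. Hence the two brackets agree on $\mathcal C_G(\Sigma)$. Finally, restriction to $\mathcal T^d_G(\Sigma)$ is injective, because the positive orthant is Zariski dense. This proves part 3. ∎

*Proof of Theorem B.* By Proposition 5.6 and Step 1, only positivity remains. We have
$$[\vartheta_a]_w*[\vartheta_{a'}]_{w'}=[\vartheta_a\,\tilde w(\vartheta_{a'})]_{ww'},$$
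and $\tilde w(\vartheta_{a'})$ is a theta function. By Theorem 3.2(1), the product inside the bracket is a $\mathbb Z_{\ge0}[q^{\mathbb Q}]$-combination of theta functions. By (5.3), the class of each of them, multiplied by the appropriate $t^\lambda$, is a power of $q$ times a basis element. ∎

**Remark 5.7.** Let $G=\mathrm{SL}_2$, with fundamental weight $\varpi$, and put $q=A^4$. The frozen monomial $z^\varpi$ at a puncture is the eigenvalue of the monodromy around it. Relation (5.1) sets this eigenvalue to $q^{(\varpi,\varpi/2)}=A$. So the peripheral loop takes the value $A+A^{-1}$, which is the puncture-framing relation of Roger and Yang.

For $\mathrm{SL}_N$ the corresponding eigenvalues are $q^{(N+1-2j)/2N}$, for $1\le j\le N$. For $E_8$ the group $\Omega$ is trivial, and the product is untwisted.

## 6. Implications for $\mathcal A_G(\Sigma)$

A singular exchange matrix rules out compatible log-canonical brackets [BZ05]. Theorem C rules out all graded brackets that lift (2.3).

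*Proof of Theorem C.* Suppose such a bracket exists. It extends by localization to the Laurent polynomial ring of every cluster. Let $\mathbb T$ be the initial cluster torus.

For $\kappa\in\mathfrak h$, let $\partial_\kappa$ be the vector field with $\partial_\kappa x^m=(\kappa,\operatorname{wt}m)x^m$. For $m\in M_{\mathbb Q}$ of weight zero, let $\xi_m=\{\log x^m,\,\cdot\,\}$. These fields are regular on $\mathbb T$, and they commute with one another. Indeed, $[\partial_\kappa,\xi_m]=0$ because the bracket is graded. Also $[\xi_m,\xi_{m'}]=0$ because $\{\log x^m,\log x^{m'}\}$ is constant, by (2.3).

By Theorem 2.2(2), this constant is a nondegenerate form on the space of exponents of weight zero. The $\partial_\kappa$ span the common kernel of the corresponding forms $d\log x^m$. So bases of the $\xi_m$ and of the $\partial_\kappa$ together form a frame at every point of $\mathbb T$.

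Fix a nonzero $\lambda\in\mathfrak h$, and define a $1$-form $\eta$ by
$$\eta(\xi_m)=0,\qquad\eta(\partial_\kappa)=(\kappa,\lambda).$$
It is regular on $\mathbb T$. It is closed, because it takes constant values on a commuting frame.

The first condition says that $\eta$ annihilates the Hamiltonian vector fields of all rational functions of weight zero. So the same construction on any other cluster torus gives the same form. Hence $\eta$ is regular on every cluster torus.

As a closed regular form on $\mathbb T$, it can be written as
$$\eta=\sum_jc_j\,d\log x_j+df,$$
with constants $c_j$ and a Laurent polynomial $f$. Consider the torus obtained by mutating at $k$. Since $b_k\neq0$, the exchange binomial vanishes on a nonempty hypersurface of this torus. Along that hypersurface $x_k$ vanishes and the other $x_j$ are units. Exact forms have no residues, so the regularity of $\eta$ forces $c_k=0$.

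Thus $\eta=df$, and $\partial_\lambda f=(\lambda,\lambda)\neq0$. This is impossible, because the Laurent polynomial $\partial_\lambda f$ has no constant term. ∎

**Remark 6.1.** Theorem C applies to $\mathrm{SL}_2$. So the bracket of the curve algebra preserves neither the cluster algebra nor the upper cluster algebra. The statement in [MW22] that the Roger–Yang algebra quantizes the cluster algebra concerns fields of fractions, and it cannot be strengthened to the rings.

We end with three questions that our method leaves open.

**Question 6.2.** Is $\mathcal S^q_G(\Sigma)$ presented by webs and local relations at the punctures? For $\mathrm{SL}_2$ we expect these to be exactly the Roger–Yang relations.

**Question 6.3.** Do Theorems A and B hold when $G$ is not simply laced? The main missing input is Theorem 3.2 for skew-symmetrizable exchange matrices.

**Question 6.4.** For which $G$ and $\Sigma$ is $\mathcal A_G(\Sigma)$ finitely generated? Moon and Wong study this for $\mathrm{SL}_2$.

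## References

[BMRS15] A. Benito, G. Muller, J. Rajchgot, K. E. Smith, *Singularities of locally acyclic cluster algebras*, Algebra Number Theory 9 (2015).

[BZ05] A. Berenstein, A. Zelevinsky, *Quantum cluster algebras*, Adv. Math. 195 (2005).

[BKL23] W. Bloomquist, H. Karuo, T. Lê, *Degenerations of skein algebras and quantum traces*, arXiv:2308.16702.

[Bou] N. Bourbaki, *Lie groups and Lie algebras, Chapters 4–6*, Springer.

[CMMM25] M.-W. Cheung, T. Magee, T. Mandel, G. Muller, *Valuative independence and cluster theta reciprocity*, arXiv:2505.09585.

[DM21] B. Davison, T. Mandel, *Strong positivity for quantum theta bases of quantum cluster algebras*, Invent. Math. 226 (2021).

[FG06] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).

[FST08] S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces. Part I*, Acta Math. 201 (2008).

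[Fra16] C. Fraser, *Quasi-homomorphisms of cluster algebras*, Adv. in Appl. Math. 81 (2016).

[GS15] A. Goncharov, L. Shen, *Geometry of canonical bases and mirror symmetry*, Invent. Math. 202 (2015).

[GS18] A. Goncharov, L. Shen, *Donaldson–Thomas transformations of moduli spaces of G-local systems*, Adv. Math. 327 (2018).

[GS19] A. Goncharov, L. Shen, *Quantum geometry of moduli spaces of local systems and representation theory*, arXiv:1904.10491.

[GHKK18] M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).

[Kar23] H. Karuo, *On positivity of Roger–Yang skein algebras*, arXiv:2308.01282.

[Li25] E. Li, *Skein and cluster algebras of punctured surfaces*, arXiv:2503.15037.

[LMM21] I. Losev, L. Mason-Brown, D. Matvieievskyi, *Unipotent ideals and Harish-Chandra bimodules*, arXiv:2108.03453.

[MQ23] T. Mandel, F. Qin, *Bracelets bases are theta bases*, arXiv:2301.11101.

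[MW22] H.-B. Moon, H. Wong, *Consequences of the compatibility of skein algebra and cluster algebra on surfaces*, arXiv:2201.08833.

[RY14] J. Roger, T. Yang, *The skein algebra of arcs and links and the decorated Teichmüller space*, J. Differential Geom. 96 (2014).
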